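# Line broadening and sum rules of the plasmon liquid in a Josephson junction chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadband noise turns the plasmons of a Josephson junction chain into a strongly interacting liquid. Its linewidths have so far been computed from a golden-rule kinetic equation, which is uncontrolled once scattering outpaces loss. We instead analyze the quantum master equation of the chain, keeping all momentum-conserving two-into-two collisions. We prove, with an error bound, that the response of a mode above the liquid is the characteristic function of the time-integrated total momentum. No closure or expansion is made for the liquid itself. For uniform loss, exact sum rules then give a $k^2$ excess linewidth with no adjustable coefficient, and a linewidth linear in $k$ at stronger drive. Both arise from terms that the kinetic equation discards. A further sum rule excludes a weakly nonlinear constant-flux cascade in this model.

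## Introduction

A resonance broadens either because its photons are scattered away or because its frequency fluctuates. In a multimode resonator one nonlinearity produces both effects, and they are hard to separate far from equilibrium.

Bubis, Vigliotti, Serbyn and Higginbotham reached this regime by driving the lowest modes of a long Josephson chain with noise [1]. They found an excess linewidth $\delta\kappa\propto k^2$ in the higher modes $k$, in contrast with the $k^4$ law of equilibrium continuum theory [2, 3]. They matched the data by numerically solving a kinetic equation with two fitted parameters, and noted that a rigorous description requires a master equation. Vigliotti, Higginbotham and Serbyn subsequently developed the kinetic theory in detail [4]. They neglect Kerr terms, and they apply the golden rule at strong drive while pointing out that its validity condition may fail there. Both works exclude "self-decays", in which the probed photon keeps its mode number.

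Self-decays are the cross-Kerr terms, and the dephasing they cause is well known in simpler settings. It is an instance of Anderson–Kubo frequency modulation [5], and has been calculated for stripline resonators [6], qubits [7] and mechanical modes [8]. Exact solutions exist when the Hamiltonian conserves every occupation number [9]. These results do not cover the plasmon liquid, whose modes exchange photons rapidly and whose steady state is unknown.

Here we determine the lineshape in the presence of that exchange. A high mode couples, up to small corrections, only to the total momentum of the liquid. Collisions conserve this momentum, so its fluctuations can be found without solving for the steady state.

## Results

### Model system and response function

We set $\hbar=1$ and consider modes $j=1,\dots,j_{\max}$, with $\hat n_j=a_j^\dagger a_j$ and $b_j=\sqrt j\,a_j$. The total momentum is $P=\sum_j j\hat n_j$. The part of the Hamiltonian of Ref. [1] that conserves $P$ is (see Materials and Methods)

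$$
H=\sum_j\omega_j\hat n_j-\frac K2P^2-W,\qquad
W=\frac K4\sum_{i+j=l+m}b_i^\dagger b_j^\dagger b_lb_m. \tag{1}
$$

Here $K=\pi^2E_g/4N^3$ for $N$ junctions with ground charging energy $E_g$. The undriven frequencies are $\Omega_j=\omega_j-Kj^2/2$.

We write $\omega_j=vj-\epsilon d_j$ and assume that the dispersion is roughly cubic:

$$
j^3\le d_j\le\beta j^3,\qquad
|\omega_k+\omega_p-\omega_q-\omega_{q'}|\ge\epsilon(k+p)|q-p||q'-p| \tag{2}
$$

whenever $q+q'=k+p$. The fitted dispersion of Ref. [1] satisfies these conditions with $\beta=2$.

Loss and noise enter through the jump operators $J=\sqrt{\kappa_j(\nu_j+1)}\,a_j$ and $J=\sqrt{\kappa_j\nu_j}\,a_j^\dagger$, with $\kappa\le\kappa_j\le\beta\kappa$. Thus $\nu_j$ is the occupation that the drive would produce without interactions. Only the lowest $M$ modes are driven, so $\nu_j=0$ for $j>M$. We measure the drive by $P_0=\sum_j j\nu_j$ and assume $P_0\ge M$.

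Averages are taken in any steady state $\rho$ that commutes with $P$ and has finite moments. We write $n_j=\langle\hat n_j\rangle$. The transmission near mode $k$ is proportional to the one-sided Fourier transform of the ring-down

$$
G_k(t)=\langle[a_k(t),a_k^\dagger(0)]\rangle,\qquad t\ge0.
$$

All linewidths below are defined from this ring-down.

### Lineshape beyond kinetics

Every jump changes $P$ by a definite amount. Along a quantum trajectory [10], $P(t)$ is therefore an ordinary stationary random process. Define its characteristic function

$$
\Phi_k(t)=\mathbb E\exp\Big(2iKk\int_0^tP(s)\,ds\Big),
$$

and the parameters

$$
\mathcal D=k^2+M^2P_0+(K/\epsilon)^2P_0^3,\qquad \eta=K\mathcal D/\epsilon.
$$

Our main result is that, for every mode with $k^3\ge\mathcal D$ and every $t\ge0$,

$$
\boxed{\;\Big|G_k(t)-e^{-i\Omega_kt-\kappa_kt/2}\,\Phi_k(t)\Big|
\le C\Big[\frac{\mathcal D}{k^3}+\frac\eta k+\epsilon\eta\Big(\eta+\frac1k\Big)\min\Big(t,\frac1\kappa\Big)\Big].\;} \tag{3}
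$$

The constant $C$ depends only on $\beta$. The right-hand side contains no unknown property of the steady state.

To see when the error is small, introduce the interaction strength $g=KP_0/\epsilon$ and the Kerr scale $\Delta_k=2KkP_0$. Fix $M$ and an arbitrarily large upper bound on $g$. Substitution shows that, for $t$ up to any fixed multiple of $1/\Delta_k$, the error is

$$
O\big(P_0/k^3+k^3/P_0^2\big), \tag{4}
$$

uniformly in $\kappa$. If $\Delta_k\lesssim\kappa$, this holds at all times.

The lineshape thus becomes exact at large occupation throughout the window $P_0^{1/3}\ll k\ll P_0^{2/3}$. This includes $g\gg M^2$ and $g\epsilon\gg\kappa$, where interactions among the driven modes dominate both dispersion and loss.

### Steady-state sum rules

From here on we take $\kappa_j=\kappa$, as in Ref. [4]. Three identities then hold for every drive and interaction strength:

$$
\langle P\rangle=P_0,\qquad \mathbb E[P(t)P(0)]-P_0^2=Ve^{-\kappa|t|}, \tag{5}
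$$

$$
V=\sum_jj^2\Big[\nu_jn_j+\frac{\nu_j+n_j}2\Big], \tag{6}
$$

$$
\epsilon\sum_jd_j(n_j-\nu_j)+2\langle W\rangle=KP_0^2. \tag{7}
$$

Equation (5) shows that collisions change neither the mean Kerr shift nor the correlation time of the frequency noise. Equation (6) expresses the noise strength through measurable occupations. It differs from the value $\sum_j j^2n_j(n_j+1)$ for independent thermal modes, because it includes all correlations generated by collisions.

### Quadratic and linear broadening

By Eq. (5), the phase in $\Phi_k$ has mean $\Delta_kt$ and variance

$$
\frac{2\sigma_k^2}{\kappa^2}\big(\kappa t-1+e^{-\kappa t}\big),\qquad \sigma_k=2Kk\sqrt V.
$$

For small Kerr shifts this gives

$$
e^{-i\Delta_kt}\Phi_k(t)=1-\frac{\sigma_k^2}{\kappa^2}\big(\kappa t-1+e^{-\kappa t}\big)+O(\Delta_k^3t^3). \tag{8}
$$

After one correlation time the amplitude acquires the extra decay rate $\delta\kappa_k/2$, where $\delta\kappa_k$ is the phase diffusion constant,

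$$
\delta\kappa_k=\frac{8K^2V}{\kappa}\,k^2. \tag{9}
$$

This is a $k^2$ law with no fitted coefficient.

For $\sigma_k\gg\kappa$ we use instead

$$
\big|\Phi_k(t)-\langle e^{2iKkPt}\rangle\big|\le\sigma_kt\sqrt{\kappa t}. \tag{10}
$$

On the time scale $1/\sigma_k$, the right-hand side is of order $\sqrt{\kappa/\sigma_k}$. The limiting line is then a copy of the probability distribution of $P$. Its root-mean-square width is $\sigma_k$, which is linear in $k$. Both laws stand above the error (4), because $V/P_0^2$ stays bounded away from zero in that limit at fixed $\kappa/\epsilon$.

For a flat drive, $j\nu_j=P_0/M$, Eq. (6) gives $V=fP_0^2/M+O(P_0\sqrt{M^2+g})$. Here $f=\sum_{j\le M}jn_j/P_0$ is the fraction of momentum that remains in the driven band. At large occupation the two laws become

$$
\delta\kappa_k=\frac{2f\Delta_k^2}{M\kappa},\qquad \sigma_k=\Delta_k\sqrt{\frac fM}. \tag{11}
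$$

Without collisions $f=1$, and with them $f\le1$. Scattering out of the driven band therefore *narrows* the lines above the liquid.

### Range of the liquid

Since $W\ge0$, Eq. (7) implies, for every $k$,

$$
\frac1{P_0}\sum_{j\ge k}jn_j\le\frac{\beta M^2+g}{k^2}. \tag{12}
$$

For $k>M$, the left-hand side is also the fraction of the injected momentum flux that reaches modes $j\ge k$. The liquid thus extends at most to mode numbers of order $M+\sqrt g$, independently of $\kappa$ and $j_{\max}$.

Weak nonlinearity means $\Delta_k\ll\epsilon k^3$, that is, $k^2\gg g$. Well above the driven band, Eq. (12) leaves only a vanishing fraction of the flux in this range. The model therefore has no weakly nonlinear constant-flux cascade of the Kolmogorov–Zakharov type [11], whose possible emergence was raised in Ref. [1].

## Discussion

Equation (3) replaces the kinetic description of the linewidth with a controlled result that allows a strongly interacting liquid. Within the window (4), inelastic scattering of the probe contributes only to the error term. The leading broadening comes from the self-decays omitted in Refs. [1, 4]. The predictions can be tested by comparing linewidths with Kerr shifts through Eq. (11), and by looking for the crossover from $k^2$ to $k$.

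The results have two main limitations. First, they concern Eq. (1). Like the kinetic theory, this model omits phase slips and one-into-three processes. It also omits collisions that change $P$, which become resonant above $k\approx64$ in the device of Ref. [1].

Second, we have not evaluated $C$, and the condition $k^3\ge\mathcal D$ is restrictive for that device. At $k=60$ and $M=13$ it allows only Kerr shifts below about 0.6 MHz. We therefore do not claim a quantitative account of the published data, or of the low-$k$ upturn at the strongest drive. Equations (5)–(7) and (12) do not require this condition.

## Materials and Methods

*Hamiltonian:* The matrix element of Ref. [1] is $-K\sqrt{ijlm}$ times the number of sign choices for which $i\pm j\pm l\pm m=0$. When $i+j=l+m$, one choice always works and gives $-W$. The others require $(l,m)=(i,j)$ or $(j,i)$. They give $-\frac K2(P^2-\sum_j j^2\hat n_j)$, whose one-body part we include in $\omega_j$.

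Dropping terms that change $P$ is the secular approximation for large $v$. For the process $k+p\to q+q'$ with $q+q'=k-p$, resonance requires $2vp\approx3(v^3/2\omega_{\rm p}^2)kqq'$, where $\omega_{\rm p}$ is the plasma frequency. Hence it requires $k^3\gtrsim\frac{16}3(\omega_{\rm p}/v)^2$, a threshold in $k$ that grows as $N^{2/3}$.

*Dispersion:* The frequency mismatch in Eq. (2) equals $\int_0^{q-p}\!\int_0^{q'-p}\omega''(p+x+y)\,dy\,dx$. The second condition therefore follows from $-\omega''(x)\ge2\epsilon x$ on $[1,j_{\max}]$. The parameters of Ref. [1] give $K/2\pi\approx4.2$ Hz, $v/2\pi\approx145$ MHz and $\omega_{\rm p}/v\approx222$. For $\Omega_j=vj/\sqrt{1+(vj/\omega_{\rm p})^2}$ and $j_{\max}=173$, both conditions hold with $\epsilon/2\pi=0.9$ kHz and $\beta=2$.

*Theory:* The derivation combines moment bounds from conserved quantities, an idea used for damped-driven wave equations [12], with a Schrieffer–Wolff dressing [13] of the probe photon alone. Lindblad's dissipation function [14] controls the remaining noise terms. No numerical simulations are used.

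## Supplementary Materials

### Notation

Set $\lambda=K/\epsilon$, $D=\sum_j d_j\hat n_j$, $w=W/\epsilon$ and $\|Y\|_\rho^2=\langle Y^\dagger Y\rangle$. Both $P$ and $D+w$ commute with $H$. The symbol $\lesssim$ hides constants that depend only on $\beta$ and on the order of a moment.

With $\psi(x)=\sum_j b_je^{ijx}$ and $\oint=\int_0^{2\pi}dx/2\pi$, we have

$$
P=\oint\psi^\dagger\psi,\qquad W=\frac K4\oint\psi^\dagger\psi^\dagger\psi\psi\ge0.
$$

The Heisenberg generator is $\mathcal L=i[H,\cdot]+\mathcal L_d$, where $\mathcal L_dX=\sum_J(J^\dagger XJ-\frac12\{J^\dagger J,X\})$. Both $\mathcal L$ and $\mathcal L_d$ obey the product rule

$$
\mathcal L(XY)=(\mathcal LX)Y+X\mathcal LY+\Gamma(X,Y),\qquad
\Gamma(X,Y)=\sum_J[J^\dagger,X][Y,J]. \tag{S1}
$$

On a normally ordered monomial, $\mathcal L_d$ damps each factor at rate $\kappa_j/2$ and contracts each pair $a_j^\dagger,a_j$ with weight $\kappa_j\nu_j$. In particular, with $\tilde\psi=\sum_j\kappa_jb_je^{ijx}$,

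$$
\mathcal L_dW=-\frac K4\oint(\tilde\psi^\dagger\psi^\dagger\psi\psi+{\rm h.c.})+KP\sum_j\kappa_jj\nu_j. \tag{S2}
$$

### Derivation of the sum rules

For uniform loss, these rules give

$$
\begin{aligned}
\mathcal LP&=-\kappa(P-P_0),\\
\mathcal LP^2&=-2\kappa P(P-P_0)+\kappa\sum_jj^2[(2\nu_j+1)\hat n_j+\nu_j],\\
\mathcal L(\epsilon D+W)&=-\kappa\epsilon\sum_jd_j(\hat n_j-\nu_j)-2\kappa W+\kappa KP_0P.
\end{aligned}
$$

The first line integrates to $e^{\mathcal Lt}(P-P_0)=e^{-\kappa t}(P-P_0)$, which gives Eq. (5). Stationary averages of the other two give Eqs. (6) and (7).

Equation (7) implies $\sum_j j^3n_j\le(\beta M^2+g)P_0$, and hence Eq. (12). By Cauchy–Schwarz it also gives $\sum_j j^2n_j\le P_0\sqrt{\beta M^2+g}$, as used before Eq. (11).

The next four sections allow nonuniform loss.

### Moments of the steady state

We show that, for every integer $m\ge1$,

$$
\langle D^m\rangle\lesssim\mathcal D^m,\qquad\langle P^m\rangle\lesssim P_0^m. \tag{S3}
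$$

Let $B\ge1$ be large and $\delta\le1$ small, and define

$$
\mu=\lambda^2/\delta^2,\qquad\Lambda_0=B(M^2P_0+\mu P_0^3),\qquad\Lambda=D+\mu P^3+\Lambda_0.
$$

Since $\Lambda+w$ commutes with $H$, we have $\langle\mathcal L_d(\Lambda+w)^m\rangle=0$. We treat $\Lambda^m$ first and then the terms containing $w$.

**Diagonal part.** On functions of the occupations, $\mathcal L_d$ is a birth–death generator. It consists of spontaneous loss at rate $\kappa_j\hat n_j$ and of noise-induced steps, down at rate $\kappa_j\nu_j\hat n_j$ and up at rate $\kappa_j\nu_j(\hat n_j+1)$.

Losing a photon from mode $j$ lowers $\Lambda$ by an amount between $d_j+\mu jP^2$ and $d_j+3\mu jP^2$. Since $x^m-y^m\ge x^{m-1}(x-y)$ for $x\ge y\ge0$, spontaneous loss contributes at most $-\kappa\Lambda^{m-1}(\Lambda-\Lambda_0)$ to $\mathcal L_d\Lambda^m$.

The noise in mode $j\le M$ contributes $\kappa_j\nu_j$ times the first difference of $\Lambda^m$, plus $\kappa_j\nu_j\hat n_j$ times its second difference. Put $\tilde P=P+P_0$. Within one step $\Lambda$ grows by at most a bounded factor, and its derivatives with respect to the occupation satisfy

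$$
\Lambda'\lesssim j^3+\mu j\tilde P^2,\qquad \Lambda''\lesssim\mu j^2\tilde P.
$$

Let $S=M^2P_0+\mu P_0\tilde P^2$, so that $S\lesssim B^{-1/3}\Lambda$. Using $\sum_j j\nu_j=P_0\ge M$, we find

$$
\sum_j\nu_j(\Lambda'+\hat n_j\Lambda'')\lesssim S,\qquad\sum_j\nu_j(\hat n_j+1)\Lambda'^2\lesssim S\Lambda.
$$

The noise therefore contributes $\lesssim\kappa B^{-1/3}\Lambda^m$. For a sufficiently large $B$, independent of $\delta$,

$$
\mathcal L_d\Lambda^m\le\kappa\Lambda^{m-1}(\Lambda_0-\Lambda/2). \tag{S4}
$$

The same calculation with $D$ omitted bounds all moments of $P$ along the evolution from the vacuum. Time averaging then yields a steady state of the assumed kind.

**Interaction part.** Let $\mathcal E_L$ be the subspace $\Lambda\le L$, with $L\ge\Lambda_0$. On it $D\le L$ and $P,P_0\le\bar P=(L/\mu)^{1/3}$. For a unit vector $\xi\in\mathcal E_L$ and $Q^2=L/\bar P$,

$$
\|\psi(x)\xi\|^2\le\sum_j\frac1{Q^2+j^2}\sum_j(Q^2+j^2)\|b_j\xi\|^2\le\pi\sqrt{\bar PL}\equiv\zeta.
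$$

The operator $\psi(x)$ preserves $\mathcal E_L$. The same bound therefore holds for $\psi^\dagger(x)$ followed by projection onto $\mathcal E_L$. Up to a constant it also holds for $\tilde\psi/\kappa$.

A pair with $i+j=s$ has $s^3/4\le d_i+d_j\le\beta s^3$, so $w$ changes $D$ by at most a factor $4\beta$. Consequently $w$, $\mathcal L_dw$ and $[w,J]$ map $\mathcal E_L$ into $\mathcal E_{cL}$ for a constant $c$, and we may insert the projection onto that space.

Now use $\oint\|\psi\xi\|^2\le\bar P$, $\lambda\zeta\bar P=\pi\delta L$, and $P\le\sqrt{\bar PL}$. Together with Eq. (S2), these give

$$
\|w\xi\|\lesssim\delta L,\qquad\|(\mathcal L_dw)\xi\|\lesssim\kappa\delta L.
$$

Next, $[a_j,w]=\frac\lambda2\sqrt j\oint e^{-ijx}\psi^\dagger\psi\psi$, and $j(\nu_j+1)\le2\bar P$ for every contributing $j$. Bessel's inequality, applied to this expression and its adjoint, gives

$$
\sum_J\|[w,J]\xi\|^2\lesssim\kappa\lambda^2\zeta^2\bar P^2\lesssim\kappa\delta^2L^2.
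$$

The birth–death estimates give the same three bounds for $\Lambda$ in place of $w$, without the factors of $\delta$.

Expand $Z=\mathcal L_d[(\Lambda+w)^m-\Lambda^m]$ using Eq. (S1). Each term contains either one factor acted on by $\mathcal L_d$ or two commutators summed over $J$. Each also contains at least one $w$. Thus the matrix elements of $Z$ between unit vectors of $\mathcal E_L$ are $\lesssim\kappa\delta L^m$.

Moreover, $Z$ connects only states whose values of $\Lambda$ differ by a bounded factor. This holds for any product $Y$ of $m$ factors $w$ or $\Lambda$, and hence for $a_j^\dagger Ya_j$. It also holds for $a_jYa_j^\dagger$ with $j\le M$, since then $d_j\lesssim\Lambda_0$. Summing over dyadic shells of $\Lambda$ gives $|\langle Z\rangle|\lesssim\kappa\delta\langle\Lambda^m\rangle$.

For all sufficiently small $\delta$, Eq. (S4) now yields $\langle\Lambda^m\rangle\le4\Lambda_0\langle\Lambda^{m-1}\rangle$. Hölder's inequality gives $\langle\Lambda^m\rangle\le(4\Lambda_0)^m$. Fixing $\delta$ proves the first part of Eq. (S3). Dividing by $\mu^m$ and sending $\delta\to0$ proves the second.

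### Bound on normally ordered operators

Let $\xi$ be a unit vector in the subspace $D\le\bar D$. Define the weights $u_j^-=\bar D/j^2$ and $u_j^+=j+u_j^-$. For an operator of fixed degree,

$$
Y=\sum_{\mathbf q,\mathbf p} y(\mathbf q;\mathbf p)\,b_{q_1}^\dagger\cdots b_{q_r}^\dagger b_{p_1}\cdots b_{p_s},
$$

we claim

$$
\|Y\xi\|^2\lesssim[Y]^2\equiv\sum_{\mathbf q,\mathbf p}|y(\mathbf q;\mathbf p)|^2\prod_i u^+_{q_i}\prod_l u^-_{p_l}. \tag{S5}
$$

To prove this, normally order $Y^\dagger Y$ by Wick's theorem. Each contracted index $j$ gives a factor $j$. For fixed contracted indices, the remaining sum is at most

$$
\sum|y(\mathbf q;\mathbf p)|\,|y(\mathbf q';\mathbf p')|\;\|b_{\mathbf q}b_{\mathbf p'}\xi\|\,\|b_{\mathbf q'}b_{\mathbf p}\xi\|,
$$

where only uncontracted indices are displayed. We also have

$$
\sum_{j_1,\dots,j_n}\frac{\|b_{j_1}\cdots b_{j_n}\xi\|^2}{u^-_{j_1}\cdots u^-_{j_n}}\le\frac{\langle\xi|D^n|\xi\rangle}{\bar D^n}\le1.
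$$

Cauchy–Schwarz over the uncontracted indices therefore assigns each of them the weight $u^-$. A second application, over the contracted indices, gives Eq. (S5).

### Dressed probe photon

Direct commutation gives

$$
[W,a_k^\dagger]=Kk\,a_k^\dagger P-\frac K2k^2a_k^\dagger\hat n_k+U,\qquad
U=\frac K2\sqrt k\,{\sum}'b_q^\dagger b_{q'}^\dagger b_p.
$$

The primed sum has $q+q'=k+p$ and $q,q'\ne p$, so $U$ contains the inelastic processes. Define $A=a_k^\dagger+T$, where

$$
T={\sum}'t_{qq'p}\,b_q^\dagger b_{q'}^\dagger b_p,\qquad
t_{qq'p}=\frac{K\sqrt k/2}{\omega_q+\omega_{q'}-\omega_p-\omega_k}.
$$

This choice cancels $U$ in $[H,A]$. Since $A$ raises $P$ by $k$, we obtain the exact identity

$$
[H,A]=A(\Omega_k-2KkP)+R,\qquad
R=Kk\,TP+\frac K2k^2a_k^\dagger\hat n_k-[W,T]. \tag{S6}
$$

We now prove

$$
\|T\|_\rho^2+\frac{\|\mathcal L_dT\|_\rho^2}{\kappa^2}+\frac1\kappa\sum_J\|[T,J]\|_\rho^2\lesssim\frac{\eta^2}{k^2},\qquad
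\|R\|_\rho\lesssim\epsilon\eta\Big(\eta+\frac1k\Big). \tag{S7}
$$

First work on the subspace $D\le\bar D=\mathcal D$, recalling that $k^2\le\mathcal D\le k^3$.

**Size of the dressing.** By symmetry take $q'\ge q$, so that $u^+_{q'}\lesssim k+p$. Use Eq. (2), the relation $q'-p=k-q$, and $\sum_{p\ne q}p^{-2}(q-p)^{-2}\lesssim q^{-2}$. Then

$$
[T]^2\lesssim\lambda^2{\sum}'\frac{u_q^+u_p^-}{(q-p)^2(k-q)^2}
\lesssim\lambda^2\mathcal D\sum_{q\ne k}\frac{q^{-1}+\mathcal Dq^{-4}}{(k-q)^2}
\lesssim\frac{\eta^2}{k^2}.
$$

Because $q,q'\neq p$, $\mathcal L_d$ only multiplies the coefficients of $T$ by rates of order $\kappa$. In $\sum_J\|[T,J]\xi\|^2$, either a creation weight is replaced by $\kappa_jj(\nu_j+1)$ or an annihilation weight by $\kappa_jj\nu_j$. Since $j\nu_j\le M^2P_0/j^2\le u_j^-$, this sum is $\lesssim\kappa[T]^2$.

**Size of the remainder.** On this subspace only modes $j\le k$ can be annihilated. Momentum conservation then makes every index in the normally ordered form of $[W,T]$ of order $k$ or less. For $s\lesssim k$, the convolutions of the weights obey

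$$
(u^-*u^-)_s\lesssim\mathcal D^2/s^2,\qquad
(u^+*u^+)_s\lesssim s^3+\mathcal Ds+\mathcal D^2/s^2\lesssim\mathcal Du_s^+.
$$

There are three types of contraction in $[W,T]$.

1. Contracting one creation operator of $T$ replaces $u_q^+$ in $[T]^2$ by
$$K^2q^2\sum_ru_r^-(u^+*u^+)_{q+r}\lesssim K^2\mathcal D^2(q^2k+\mathcal D)\lesssim(Kk\mathcal D)^2u_q^+.$$

2. Contracting its annihilation operator replaces $u_p^-$ by
$$K^2p^2\sum_{r\lesssim k}u_r^+(u^-*u^-)_{p+r}\lesssim K^2\mathcal D^3\lesssim(Kk\mathcal D)^2u_p^-.$$

3. Contracting both creation operators gives a coefficient of order $K\sum_qqq't_{qq'p}$, whose square is $\lesssim K^2k^3\sum_qqq't_{qq'p}^2$. The new creation operators carry total weight $(u^+*u^+)_{k+p}\lesssim\mathcal Dk$. The contribution is thus $\lesssim K^2k^4\mathcal D[T]^2\le(Kk\mathcal D)^2[T]^2$.

Hence $\|[W,T]\xi\|\lesssim Kk\mathcal D[T]\lesssim\epsilon\eta^2$. The term $Kk\,TP$ obeys the same bound, because $P\le D$.

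**Average over the steady state.** For $\bar D=\theta\mathcal D$ with $\theta\ge1$, the indices are $\lesssim\theta^{1/3}k$. Each estimate above then gains at most a fixed power of $\theta$.

Let $\Pi_0$ project onto $D\le\mathcal D$, and $\Pi_n$ onto $2^{n-1}\mathcal D<D\le2^n\mathcal D$. By Eq. (S3), $\langle\Pi_n\rangle\lesssim2^{-nm}$ for any fixed $m$. The inequality

$$
\|Y\|_\rho\le\sum_n\|Y\Pi_n\|\langle\Pi_n\rangle^{1/2}
$$

therefore transfers all the estimates to $\rho$.

Finally, $\hat n_k\le D/k^3$ gives $n_k\lesssim\mathcal D/k^3$ and $\|a_k^\dagger\hat n_k\|_\rho\le\sqrt{2\langle\hat n_k^3\rangle}\lesssim\mathcal D/k^3$. The self-Kerr term of $R$ is thus $\lesssim\epsilon\eta/k$. This proves Eq. (S7).

### Derivation of the lineshape

Start the quantum trajectories $\xi_s$ from a decomposition of $\rho$ into eigenstates of $P$, and define

$$
\tau_s=\mathbb E\Big[e^{2iKk\int_0^sP}\,|\xi_s\rangle\langle\xi_s|\Big].
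$$

Then $\tau_0=\rho$, ${\rm Tr}\,\tau_s=\Phi_k(s)$, and

$$
\partial_s{\rm Tr}[Y\tau_s]={\rm Tr}[(\mathcal LY+2iKk\,YP)\tau_s].
$$

Since $\mathbb E|\xi_s\rangle\langle\xi_s|=\rho$, Cauchy–Schwarz gives

$$
|{\rm Tr}[XY\tau_s]|\le\|X^\dagger\|_\rho\|Y\|_\rho. \tag{S8}
$$

Let $X_s=e^{\mathcal L(t-s)}a_k$. Stationarity and Eq. (S1) give $\partial_s\|X_s^\dagger\|_\rho^2=\sum_J\|[X_s^\dagger,J]\|_\rho^2$, and likewise for $X_s$. Therefore

$$
\|X_s\|_\rho^2\le n_k,\qquad\|X_s^\dagger\|_\rho^2\le1+n_k,\qquad
\int_0^t\sum_J\|[X_s^\dagger,J]\|_\rho^2\,ds\le1+n_k. \tag{S9}
$$

Consider $h(s)={\rm Tr}[X_sA\tau_s]$. Its endpoint values are

$$
h(0)=G_k(t)+\langle a_k^\dagger X_0+X_0T\rangle,\qquad
h(t)=\Phi_k(t)+{\rm Tr}[(\hat n_k+a_kT)\tau_t].
$$

By Eqs. (S7)–(S9), both corrections are $\lesssim\mathcal D/k^3+\eta/k$.

The hypotheses imply $k>M$, so $\nu_k=0$. Hence $\mathcal L_da_k^\dagger=-\kappa_ka_k^\dagger/2$ and $\Gamma(X,a_k^\dagger)=\kappa_k[X,a_k^\dagger]$. Differentiating $h$ with Eqs. (S1) and (S6), the terms containing $AP$ cancel:

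$$
h'=\Big(i\Omega_k+\frac{\kappa_k}2\Big)h+r,
$$

$$
r={\rm Tr}\Big[\Big(X_s\big(iR+\mathcal L_dT-\tfrac{\kappa_k}2T\big)-\kappa_ka_k^\dagger X_s+\Gamma(X_s,T)\Big)\tau_s\Big].
$$

It follows that

$$
|h(0)-e^{-i\Omega_kt-\kappa_kt/2}h(t)|\le\int_0^te^{-\kappa s/2}|r(s)|\,ds.
$$

Equations (S7)–(S9) bound the integrand through

$$
|r|\lesssim\epsilon\eta\Big(\eta+\frac1k\Big)+\kappa\Big(\frac\eta k+\frac{\mathcal D}{k^3}\Big)
+\sqrt\kappa\,\frac\eta k\Big(\sum_J\|[X_s^\dagger,J]\|_\rho^2\Big)^{1/2}.
$$

For the first two terms, use $\int_0^te^{-\kappa s/2}ds\le2\min(t,1/\kappa)$. The last term contributes $\lesssim\eta/k$, by Cauchy–Schwarz in $s$ and Eq. (S9). This proves Eq. (3).

### Limiting linewidths

Return to uniform loss and let $\varphi=2Kk\int_0^t(P-P_0)\,ds$. Equation (5) fixes its first two moments, and Eq. (S3) gives $\mathbb E|\varphi|^3\lesssim(\Delta_kt)^3$. Taylor's theorem for $e^{i\varphi}$ proves Eq. (8).

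Equation (5) also gives $\mathbb E|P(s)-P(0)|\le\sqrt{2V\kappa s}$. Integrating this and using $|e^{ix}-e^{iy}|\le|x-y|$ proves Eq. (10).

It remains to bound $V$ from below. Equation (S5) and the shell summation give $\|[a_j,W]\|_\rho\lesssim K\sqrt j\,\mathcal D^{3/2}$. Stationarity of $\hat n_j$ then implies

$$
\kappa(\nu_j-n_j)\le2\sqrt{n_j}\,\|[a_j,W]\|_\rho\lesssim K\sqrt{jn_j}\,\mathcal D^{3/2}.
$$

Choose $j\le M$ with $j\nu_j\ge P_0/M$. Either $jn_j\ge P_0/2M$, or the last inequality gives $jn_j\gtrsim\kappa^2P_0^2/(M^4\epsilon^2\eta^2\mathcal D)$.

The state does not depend on the probed mode, and this argument remains valid with the term $k^2$ removed from $\mathcal D$. We may therefore take $\mathcal D=(M^2+g^2)P_0$ and $\eta=g(M^2+g^2)$ here. For fixed $M$ and $\kappa/\epsilon$ and bounded $g$, both alternatives make $jn_j$ at least a constant multiple of $P_0$. Equation (6) gives $V\ge(j\nu_j)(jn_j)$, so $V/P_0^2$ is bounded away from zero.
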